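\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tbb}{t_{\mathrm{mix}}^{\mathrm{BB}}}
\newcommand{\trw}{t_{\mathrm{mix}}^{\mathrm{RW}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
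\newtheorem{remark}[theorem]{Remark}

\title{Sharp mixing bounds and cutoff for the symmetric beta-binomial splitting process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the mixing time of the symmetric beta-binomial splitting process on every finite connected weighted graph, for every particle number $m$ and every real parameter $s>0$. Let $n$ be the number of vertices and $k=\min\{m,n\}$. Up to factors depending only on $s$, the $\eps$-mixing time of the process equals the $(\eps/k)$-mixing time of a single random walk. We also show that it differs from $\frac12\trel\log k$, where $\trel$ is the relaxation time of the walk, by at most a constant multiple of the uniform mixing time of the walk. This gives cutoff, with a window of order at most $\trel$, on the line and on tori of any fixed dimension whenever $k\to\infty$. The same results hold for the continuous-mass KMP model, with $k=n$.
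\end{abstract}

\section{Introduction}
A simple model for the circulation of money places agents on the vertices of a graph and lets neighbouring agents repeatedly pool their coins and share them out at random. If all splits are equally likely, this is the uniform reshuffling model of Dr\u{a}gulescu and Yakovenko~\cite{DY}, a discrete counterpart of the Kipnis--Marchioro--Presutti (KMP) model of heat conduction~\cite{KMP}. Pymar and Rivera~\cite{PR} studied the more general process in which the split has a symmetric beta-binomial law. They bounded its mixing time on an arbitrary graph by the meeting time of two random walks, multiplied by a logarithmic factor.

Chen et al.~\cite{CLQ} recently improved this bound for uniform splits, replacing the meeting time by the relaxation time and removing the dependence on the number of particles. Neither bound has the correct order in general. In this paper we identify the correct order on all graphs and for all numbers of particles. On a large class of graphs we also identify the leading constant.

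The proofs treat the particles as independent walkers in a common random environment. Reversing time in this environment reduces the distance from equilibrium to a question about one random function on the vertices, namely how quickly it becomes flat.

\subsection{Model and main results}
Let $G=(V,E,(r_e)_{e\in E})$ be a connected graph with $n\ge2$ vertices and positive edge weights. We normalise $\sum_er_e=1$, which gives the time scale of the generator in~\cite{PR}. Fix $s>0$. The process $\mathrm{BB}(G,s,m)$, denoted $(\xi_t)_{t\ge0}$, takes values in $\{\xi\in\mathbb N_0^V:\sum_x\xi(x)=m\}$. Each edge $e=\{x,y\}$ rings at rate $r_e$. When it rings, the number of particles at $x$ is resampled from $\mathrm{BetaBin}(\xi(x)+\xi(y),s,s)$, and the other particles on the edge are placed at $y$. The equilibrium law is
\[
\pi(\xi)\propto\prod_{x\in V}\frac{\Gamma(s+\xi(x))}{\xi(x)!}.
\]
Equivalently, $\pi$ is the multinomial law $\Mult(m,\gamma)$ averaged over $\gamma\sim\Dir$, where $\Dir$ is the Dirichlet law with all $n$ parameters equal to $s$. We write
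\[
d_m(t):=\max_{\xi_0}\|\cL(\xi_t)-\pi\|_\TV,\qquad \tbb(\eps):=\inf\{t\ge0:d_m(t)\le\eps\}.
\]

A single particle is a random walk which crosses each edge $e$ at rate $r_e/2$. Let $P_t$ be its (symmetric) transition matrix, $\lambda$ its spectral gap, and $\trel=1/\lambda$. Its total variation and uniform mixing times are
\[
\trw(\eps):=\inf\{t\ge0:d_1(t)\le\eps\},\qquad
t_\infty:=\inf\Big\{t\ge0:\max_xnP_t(x,x)\le1+e^{-1}\Big\}.
\]
Throughout, $m\ge2$ and
\[
k:=\min\{m,n\}.
\]

\begin{theorem}[Order of the mixing time]\label{T:order}
For every real $s>0$ there is a constant $C(s)$ such that, for all $G$, all $m\ge2$ and all $\eps\in(0,1/4]$,
\[
\frac1{C(s)}\,\trw\Big(\frac\eps k\Big)\le\tbb(\eps)\le C(s)\,\trw\Big(\frac\eps k\Big).
\]
\end{theorem}

Up to universal constants, $\trw(1/(4k))$ is the mixing time of $k$ independent walks (see~\cite{HP}). So the process mixes as fast as $\min\{m,n\}$ non-interacting particles, and no faster. For example, with equal weights and fixed $s$ and $\eps$, the mixing time has order $n\log k$ on the complete graph and order $\trel\log(dk)$ on the hypercube $\{0,1\}^d$.

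\begin{theorem}[Leading constant]\label{T:sharp}
For every real $s>0$ and $\eps\in(0,1)$ there is a constant $C(s,\eps)$ such that, for all $G$ and all $m\ge2$,
\[
\Big|\tbb(\eps)-\frac12\trel\log k\Big|\le C(s,\eps)\,t_\infty .
\]
\end{theorem}

\begin{corollary}[Cutoff]\label{C:cutoff}
Fix $s>0$. Along any sequence of pairs $(G,m)$ with $t_\infty=o(\trel\log k)$, the process has cutoff at time $\frac12\trel\log k$ with window $O(t_\infty)$. In particular, for equal edge weights and uniformly in $m\ge2$,
\[
\tbb(\eps)=
\begin{cases}
\dfrac{n^3}{\pi^2}\big(\log k+O_{s,\eps}(1)\big)&\text{on the line with $n$ vertices},\\[3mm]
\dfrac{dL^{d+2}}{4\pi^2}\big(\log k+O_{s,\eps,d}(1)\big)&\text{on the torus $(\mathbb Z/L\mathbb Z)^d$, $L\ge3$}.
\end{cases}
\]
\end{corollary}

The two examples follow from the explicit spectra of these walks. Their relaxation times are $(n-1)/(1-\cos(\pi/n))$ and $dL^d/(1-\cos(2\pi/L))$, and in both cases $t_\infty=O_d(\trel)$.

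\begin{remark}
Both theorems also hold for the continuous-mass KMP model, with $k=n$; see Remark~\ref{R:KMP}. We do not optimise the dependence of the constants on $s$. When $t_\infty$ has order $\trel\log n$, as on expanders, our results give the order of the mixing time but do not decide cutoff.
\end{remark}

\subsection{Related work}
The main theorem of~\cite{PR} states that, for rational $s$,
\[
\tbb(\eps)\le C(s)\log\Big(\frac{n+m}\eps\Big)\max_{i,j}\E\hat M_{i,j},
\]
where $\hat M_{i,j}$ is the meeting time of two independent walks started from $i$ and $j$. The best general bound we know of is that of Chen, Liu, Qin, Schulman, Song, Yao and Zhao~\cite{CLQ}, who prove $\tbb(\eps)=O(\trel\log(n/\eps))$ for $s=1$, uniformly in $m$. Theorem~\ref{T:order} implies both bounds. Indeed, $\trw(\eps/k)$ is at most $\trel\log(nk/\eps)$ and at most $\lceil\log_2(k/\eps)\rceil\trw(1/4)$, and the coupling inequality bounds $\trw(1/4)$ by a multiple of the meeting time. The bound of~\cite{CLQ} is too large by a factor of order $\log n/\log k$ on complete graphs and tori. Our lower bound shows that, for fixed $\eps\le1/4$, it has the right order on every graph once $m$ is at least a fixed power of $n$.

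For the line, \cite{PR} also gives the lower bound $\frac{n^3}{\pi^2}(\log k-O_{s,\eps}(1))$, which Corollary~\ref{C:cutoff} matches. Caputo, Labb\'e and Lacoin~\cite{CLL} proved cutoff for the continuous-mass model on the line when $s\ge1$. Our results extend this to all $s>0$ and to higher dimensions. In the mean-field setting, Smith~\cite{Smith} found the order of the mixing time of the continuous-mass model with $s=1$, and Jain and Mizgerd~\cite{JM} proved cutoff for Kac's walk on the sphere, whose energies follow the model with $s=1/2$. For binomial splitting (formally $s=\infty$), Quattropani and Sau~\cite{QS} proved cutoff at $\frac12\trel\log m$ under a Nash inequality, for $m=O(n^2)$.

The spectral gap is well understood. Kim, Quattropani and Sau~\cite{KQS} showed that it is comparable to $\lambda$, and Caputo, Quattropani and Sau~\cite{CQS} showed that it is always attained with two particles.

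The upper bound in Theorem~\ref{T:order} is the analogue, for the present model, of Oliveira's conjectured comparison of the exclusion and interchange processes with independent particles~\cite{Oliveira}; see~\cite{HP,Alon} for work on that conjecture. Cutoff for the exclusion process on tori was recently proved by Chen~\cite{Chen} and, on more general graphs, by Hermon, Kozma and Salez~\cite{HKS}.

Several of our tools come from earlier work. The conditional independence of the particles appears in~\cite{QS,CLQ,CQS}, and the comparison with a Dirichlet vector run in the same environment is used in~\cite{CLQ}. The auxiliary process of Section~\ref{S:hidden} is the hidden parameter model of~\cite{DFG,GRT}, and a related representation is used in~\cite{JM}. The contraction estimate in Lemma~\ref{L:crude} is from~\cite{KQS}, and goes back to~\cite{AL} for the averaging process. Lemma~\ref{L:perm} is a form of the bound of Han and Niles-Weed~\cite{HNW} on permutation mixtures. Our lower bounds start from Wilson's method~\cite{Wilson}. We include proofs of the versions we need.

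\subsection{Road map}\label{S:road}
We state four propositions and deduce the theorems from them. The symbols $C_s$ and $c_s$ denote positive constants which depend only on $s$ and may change from line to line. The inner product $\ip\cdot\cdot$ and norm $\|\cdot\|$ on $\R^V$ refer to counting measure. We put
\[
\bar f:=\frac1n\sum_xf(x),\qquad\|f\|_\circ:=\|f-\bar f\one\|,\qquad\kappa:=\frac{2s}{2s+1},\qquad\rho:=\frac{s+1}{2s+1}<1,
\]
and write $M(\theta):=\sum_x\theta(x)$ for the mass of a function $\theta\ge0$.

Orient the edges arbitrarily. To each ring of an edge $e=\{x,y\}$ attach an independent $U\sim\mathrm{Beta}(s,s)$. Let $R=R_{e,U}$ be the stochastic matrix whose rows $x$ and $y$ both equal $U\delta_x+(1-U)\delta_y$, and whose other rows are those of the identity. If $R_1,\dots,R_J$ are the matrices of the successive rings in $[0,t]$, set
\[
K_t:=R_1R_2\cdots R_J .
\]
Then $\E K_t=P_t$. A beta-binomial variable is a binomial variable with a beta-distributed parameter. Hence $\mathrm{BB}(G,s,m)$ is obtained by letting $m$ labelled particles move according to $R_1,R_2,\dots$, independently given these matrices, and then forgetting the labels.

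Define the \emph{roughness} $Q$ of a non-zero function $\theta\ge0$, and the function $\Phi$, by
\[
Q(\theta):=\frac{n\|\theta\|_\circ^2}{M(\theta)^2}=\frac{n\|\theta\|^2}{M(\theta)^2}-1,\qquad
\Phi(t):=\max_x\E\big[Q(K_t\delta_x)\wedge1\big].
\]
Here $K_t\delta_x$ is a column of $K_t$. It is non-zero because $K_t(x,x)>0$.

\begin{proposition}\label{P:TV}
For all $t\ge0$, $d_m(t)\le C_s\sqrt{k\,\Phi(t)}$.
\end{proposition}

\begin{proposition}\label{P:Phi}
The function $\Phi$ satisfies
\begin{enumerate}[(i)]
\item $\Phi(t)\le C_s\,n\,e^{-c_s\lambda t}$ for all $t\ge0$;
\item $\Phi(t)\le\exp(C_s\lambda t_\infty-2\lambda t)$ for $0\le t\le\trel\log n$.
\end{enumerate}
\end{proposition}

When $m$ is much smaller than $n$, the particles may mix before the columns of $K_t$ are flat. For that regime we use a direct comparison with independent walks.

\begin{proposition}\label{P:few}
For all $u,t\ge0$, $d_m(u+t)\le m\,d_1(t)+C_sm^3\big(n^{-1}+e^{-\kappa\lambda u}\big)$.
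\end{proposition}

\begin{proposition}\label{P:lower}
There is $k_0=k_0(s)$ such that the following hold.
\begin{enumerate}[(i)]
\item For all $\eps\in(0,1)$, $\tbb(\eps)\ge\frac12\trel\log k-C(s,\eps)t_\infty$.
\item If $k\ge k_0$, then $\tbb(1/4)\ge c_s\trel\log k$.
\item If $k\ge k_0$, then $2d_1\big(\tbb(1/4)+\trel\log k\big)\le k^{-1/3}$.
\end{enumerate}
\end{proposition}

We also use the elementary facts
\begin{equation}\label{e:standard}
2d_1(t+u)\le2d_1(t)\cdot2d_1(u),\qquad2d_1(t)\ge e^{-\lambda t},\qquad\lambda t_\infty\ge1,\qquad d_m(t)\ge d_1(t).
\end{equation}
The first two hold because $2d_1(t)$ is the $\ell^\infty$ operator norm of $f\mapsto P_tf-\bar f\one$. The third follows from $\operatorname{tr}P_t\ge1+e^{-\lambda t}$. For the last, start all particles at one vertex and observe a uniformly chosen particle.

\begin{proof}[Proof of Theorem~\ref{T:order}]
Propositions~\ref{P:TV} and~\ref{P:Phi}(i) give
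\begin{equation}\label{e:general}
\tbb(\eps)\le C_s\trel\log(n/\eps)\qquad\text{for all }\eps\in(0,1).
\end{equation}
Let $\eps\le1/4$ and $T=\trw(\eps/k)$. By~\eqref{e:standard}, $T\ge\trel\log(k/(2\eps))\ge\frac12\trel\log(k/\eps)$. Let $C_1\ge1$ be a valid constant in Proposition~\ref{P:few}. If $n\le4C_1k^3/\eps$, then~\eqref{e:general} gives $\tbb(\eps)\le C_sT$. Otherwise $k=m$, and we apply Proposition~\ref{P:few} with $t=2T$ and $u=\kappa^{-1}\trel\log(4C_1m^3/\eps)\le C_sT$. Since $d_1(2T)\le2(\eps/m)^2\le\eps/(2m)$, we get $d_m(u+2T)\le\eps$. This proves the upper bound.

For the lower bound, note that $\trw(\eps)\le\tbb(\eps)$. If $k<k_0$, submultiplicativity of $2d_1$ gives $T\le(1+\lceil\log_2k_0\rceil)\trw(\eps)$. If $k\ge k_0$, submultiplicativity and Proposition~\ref{P:lower}(iii) give
\[
T\le\trw(\eps)+3\big(\tbb(1/4)+\trel\log k\big),
\]
which is at most $C_s\tbb(\eps)$ by Proposition~\ref{P:lower}(ii).
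\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
The lower bound is Proposition~\ref{P:lower}(i). Let $t=\frac12\trel\log k+Ct_\infty$. If $t\le\trel\log n$, Propositions~\ref{P:TV} and~\ref{P:Phi}(ii) give $d_m(t)\le C_s\exp((C_s-C)\lambda t_\infty)$. As $\lambda t_\infty\ge1$, this is at most $\eps$ for a suitable $C=C(s,\eps)$. If instead $t>\trel\log n$, then $\trel\log n\le2Ct_\infty$, and~\eqref{e:general} gives $\tbb(\eps)\le C'(s,\eps)t_\infty$.
\end{proof}

\subsection{Outline of the rest of the paper}
Section~\ref{S:props} gives a time-reversal identity and a variance bound for $K_t$. Section~\ref{S:hidden} studies the columns of $K_t$ and proves Proposition~\ref{P:Phi}. Propositions~\ref{P:TV}, \ref{P:few} and~\ref{P:lower} are proved in Sections~\ref{S:TV}, \ref{S:few} and~\ref{S:lower}. The appendix contains a multinomial approximation used in Section~\ref{S:TV}.

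\section{Key properties of the random environment}\label{S:props}
Let $Z=(Z_x)_{x\in V}$ be a row vector of independent $\mathrm{Gamma}(s,1)$ variables, independent of the matrices $R_j$.

\begin{lemma}[Time reversal]\label{L:reverse}
Fix $t\ge0$, and set $Z'=ZK_t$ and $K^*(y,x)=Z_xK_t(x,y)/Z'_y$. Then $(Z',K^*)$ has the same law as $(Z,K_t)$. In particular, $Z'$ and $K^*$ are independent.
\end{lemma}
\begin{proof}
First consider a single matrix $R_{e,U}$ with $e=\{x,y\}$. Let $S=Z_x+Z_y$ and $U^*=Z_x/S$. The variables $S,U^*,U$ are independent, and $U^*\sim\mathrm{Beta}(s,s)$. The update replaces $(Z_x,Z_y)$ by $(US,(1-U)S)$. So the new vector has the law of $Z$ and is independent of $U^*$. Substituting in the definition shows that the reversed matrix is $R_{e,U^*}$.

Now condition on the ringing edges $e_1,\dots,e_J$. By induction, $Z',U_1^*,\dots,U_J^*$ are independent, with the laws of $Z,U_1,\dots,U_J$, and $K^*=R_{e_J,U_J^*}\cdots R_{e_1,U_1^*}$. Given $J$, the edges are i.i.d., so reversing their order does not change the law.
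\end{proof}

The transition matrix of $m$ labelled particles is $\bP_t(\bx,\by)=\E\prod_iK_t(x_i,y_i)$, for $\bx,\by\in V^m$. Put $w(\bx):=\E\prod_i(Z_{x_i}/s)$. Multiplying the identities $Z_{x_i}K_t(x_i,y_i)=Z'_{y_i}K^*(y_i,x_i)$ and taking expectations gives
\begin{equation}\label{e:rev}
w(\bx)\bP_t(\bx,\by)=w(\by)\bP_t(\by,\bx).
\end{equation}
By independence and Jensen's inequality, $w\ge1$. For two particles, $w(x,x)=1+1/s$ for every $x$. Hence $\E K_t(x,y)^2=\E K_t(y,x)^2$, and we may define
\begin{equation}\label{e:q}
q(t):=\max_x\E\|K_t\delta_x\|^2=\max_x\E\|K_t(x,\cdot)\|^2\le1 .
\end{equation}

For $e=\{x,y\}$ write $\nabla_ef=f(x)-f(y)$. The Dirichlet form of the walk is $\cE(f)=\frac12\sum_er_e(\nabla_ef)^2$. It satisfies $\cE(f)\ge\lambda\|f\|_\circ^2$ and $\frac{d}{dv}\|P_vf\|^2=-2\cE(P_vf)$.

\begin{lemma}[Variance bound]\label{L:var}
Let $p$ be a probability vector, $\eta_u=pK_u$, and $f\in\R^V$. Then
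\begin{equation}\label{e:var}
\Var\ip{\eta_t}f\le\rho\int_0^t\sum_{e=\{x,y\}}\frac{r_e}2\,\E\big[\eta_u(x)^2+\eta_u(y)^2\big](\nabla_eP_{t-u}f)^2\,du .
\end{equation}
Moreover,
\begin{equation}\label{e:renewal}
\E\|K_tf\|^2\le\|P_tf\|^2+\rho\int_0^tq(t-v)\,2\cE(P_vf)\,dv .
\end{equation}
\end{lemma}
\begin{proof}
The process $\ip{\eta_u}{P_{t-u}f}$, $0\le u\le t$, is a bounded martingale of finite variation with a deterministic initial value. Its variance at time $t$ is therefore the expected sum of its squared jumps. A ring of $e=\{x,y\}$ at time $u$ causes the jump $(U\eta_{u-}(y)-(1-U)\eta_{u-}(x))\nabla_eP_{t-u}f$. Square this, drop the non-positive cross term, and use $\E U^2=\E(1-U)^2=\rho/2$. This proves~\eqref{e:var}. For~\eqref{e:renewal}, sum~\eqref{e:var} over $p=\delta_z$, $z\in V$, and use $\sum_z\E K_u(z,x)^2\le q(u)$.
\end{proof}

\section{An auxiliary process: the hidden parameter model}\label{S:hidden}
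For $\theta_0\in\R^V$ let $\theta_t=R_J\cdots R_1\theta_0$. This is a Markov process: when $\{x,y\}$ rings, both $\theta(x)$ and $\theta(y)$ are replaced by $U\theta(x)+(1-U)\theta(y)$. For each fixed $t$, $\theta_t$ has the law of $K_t\theta_0$. To bound $Q(\theta_t)$ we bound its denominator from below and its numerator from above.

\subsection{Evolution of the mass}
\begin{lemma}\label{L:mass}
Let $\theta_0\ge0$ be non-zero. For all $t\ge0$ and $\alpha>0$,
\begin{align}
\PP\big(M(\theta_t)\le\alpha M(\theta_0)\big)&\le(e\alpha)^s,\label{e:mass1}\\
\PP\big(M(\theta_t)\le\tfrac12M(\theta_0)\big)&\le\exp\Big(-\frac{sn}{8(1+Q(\theta_0))}\Big).\label{e:mass2}
\end{align}
If $\theta_0=\delta_x$, then also $\E M(\theta_t)^2\le1+1/s$.
\end{lemma}
\begin{proof}
We may assume $M(\theta_0)=1$. We have $sM(K_t\theta_0)=\E[\ip{ZK_t}{\theta_0}\mid K_t]$, and $ZK_t$ has the law of $Z$. So $\E\varphi(sM(\theta_t))\le\E\varphi(\ip Z{\theta_0})$ for convex $\varphi$. Taking $\varphi(z)=z^2$ gives the last claim. Taking $\varphi(z)=e^{-uz}$ with $u>0$ gives
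\[
\PP(M(\theta_t)\le\alpha)\le e^{us\alpha}\prod_x(1+u\theta_0(x))^{-s}.
\]
For~\eqref{e:mass1}, use $\prod_x(1+u\theta_0(x))\ge u$ and take $u=1/\alpha$. For~\eqref{e:mass2}, use $\log(1+z)\ge z-z^2/2$ and take $u=1/(2\|\theta_0\|^2)$. The resulting bound is $\exp(-s/(8\|\theta_0\|^2))$, and $n\|\theta_0\|^2=1+Q(\theta_0)$.
\end{proof}

\subsection{Decay of the fluctuations}
\begin{lemma}[cf.\ \cite{KQS}]\label{L:crude}
For all $\theta_0$ and $t\ge0$, $\E\|\theta_t\|_\circ^2\le e^{-\kappa\lambda t}\|\theta_0\|_\circ^2$. Consequently,
\[
q(t)\le e^{-\kappa\lambda t}+\frac{1+1/s}n .
\]
\end{lemma}
\begin{proof}
Since $\Var U=1/(4(2s+1))$, a ring of $e$ gives
\[
\E\|R\theta\|_\circ^2\le\E\|R\theta-\bar\theta\one\|^2=\|\theta\|_\circ^2-\big(\tfrac12-2\Var U\big)(\nabla_e\theta)^2=\|\theta\|_\circ^2-\tfrac\kappa2(\nabla_e\theta)^2 .
\]
So the drift of $\|\theta_t\|_\circ^2$ is at most $-\kappa\cE(\theta_t)\le-\kappa\lambda\|\theta_t\|_\circ^2$. The bound on $q$ follows from $\|\theta\|^2=\|\theta\|_\circ^2+M(\theta)^2/n$ and Lemma~\ref{L:mass}.
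\end{proof}

Theorem~\ref{T:sharp} requires the rate $2\lambda$ in place of $\kappa\lambda$. We obtain it from~\eqref{e:renewal} in two steps. The first shows that $q$ drops to order $1/n$ by the time
\[
t_1:=\frac{t_\infty}{1-\rho}=\Big(2+\frac1s\Big)t_\infty .
\]

\begin{lemma}\label{L:q}
For all $t\ge0$, $q(t)\le b(t):=n^{-t/t_1}+\dfrac2{(1-\rho)n}$.
\end{lemma}
\begin{proof}
Put $\beta=(\log n)/t_\infty$, $\alpha=(1-\rho)\beta$ and $B=2/((1-\rho)n)$, so that $b(t)=e^{-\alpha t}+B$. Fix $x$, and let $a(v)=\|P_v\delta_x\|^2=P_{2v}(x,x)$. By the spectral decomposition, $a(v)-1/n$ is decreasing and log-convex. It is at most $1$ at $v=0$ and at most $1/n$ at $v=t_\infty$. Hence
\[
a(v)\le e^{-\beta v}+2/n\qquad\text{for all }v\ge0 .
\]
For bounded $\varphi$ define $(\mathcal T\varphi)(t)=a(t)-\rho\int_0^t\varphi(t-v)a'(v)\,dv$. Then~\eqref{e:renewal} reads $\E\|K_t\delta_x\|^2\le(\mathcal Tq)(t)$. Integrating by parts, and using $\rho\alpha/(\beta-\alpha)=1-\rho$, we find
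\begin{align*}
(\mathcal Tb)(t)&\le\rho B+(1-\rho)a(t)+\rho e^{-\alpha t}+\rho\alpha\int_0^te^{-\alpha(t-v)}a(v)\,dv\\
&\le\rho B+\frac2n+(1-\rho)e^{-\beta t}+\rho e^{-\alpha t}+(1-\rho)(e^{-\alpha t}-e^{-\beta t})=b(t).
\end{align*}
Let $\Delta=\sup_t(q(t)-b(t))_+$, which is finite by~\eqref{e:q}. Since $-a'\ge0$ has integral at most $1$, we get $\E\|K_t\delta_x\|^2\le b(t)+\rho\Delta$ for all $x$ and $t$. Thus $\Delta\le\rho\Delta$, and $\Delta=0$.
\end{proof}

\begin{lemma}\label{L:sharp}
For all $\theta_0$ and $0\le t\le\trel\log n$, $\E\|\theta_t\|_\circ^2\le\exp(C_s\lambda t_\infty-2\lambda t)\|\theta_0\|_\circ^2$.
\end{lemma}
\begin{proof}
Write $T=\trel$, and let $\bar f=0$ and $\|f\|=1$. The function $v\mapsto2\cE(P_vf)$ is decreasing and has integral $1$, so it is at most $2/T$ on $[T/2,T]$. Splitting the integral in~\eqref{e:renewal} at $T/2$ and using that $b$ is decreasing,
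\begin{align*}
\E\|K_Tf\|^2&\le e^{-2}+b(T/2)+\frac2T\int_0^{T/2}b(u)\,du\le e^{-2}+\frac4T\int_0^{T/2}b(u)\,du\\
&\le e^{-2}+\frac{4\lambda t_1}{\log n}+\frac4{(1-\rho)n}\le\exp\Big(-2+\frac{C_s\lambda t_\infty}{\log n}\Big).
\end{align*}
As $K_T$ fixes constants, $\E\|\theta_T\|_\circ^2$ is at most this factor times $\|\theta_0\|_\circ^2$, for every $\theta_0$. Apply this $\lfloor\lambda t\rfloor\le\log n$ times using the Markov property, and use Lemma~\ref{L:crude} on the remaining interval. The rounding costs a factor $e^2$, which is absorbed because $\lambda t_\infty\ge1$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:Phi}}
\begin{proof}[Proof of (i)]
Let $\theta_0=\delta_x$. Splitting according to whether $M(\theta_t)\le\alpha$, and using~\eqref{e:mass1} and Lemma~\ref{L:crude},
\[
\E[Q(\theta_t)\wedge1]\le(e\alpha)^s+n\alpha^{-2}e^{-\kappa\lambda t}.
\]
The choice $\alpha=\exp(-\kappa\lambda t/(s+2))$ gives the claim with $c_s=\kappa s/(s+2)$.
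\end{proof}

\begin{proof}[Proof of (ii)]
We wait until the roughness is moderate, after which the mass is unlikely to halve. For any $\theta_0\ge0$ with $M(\theta_0)=1$, convexity and Lemma~\ref{L:q} give $n\E\|\theta_{t_1}\|^2\le nq(t_1)\le C_s$. Hence, for $A\ge1$,
\[
\PP(Q(\theta_{t_1})>A)\le\PP\big(M(\theta_{t_1})\le A^{-1/4}\big)+\PP\big(n\|\theta_{t_1}\|^2>A^{1/2}\big)\le e^sA^{-s/4}+C_sA^{-1/2}.
\]
As $Q$ is scale invariant, this holds for every non-zero $\theta_0\ge0$. Take $A=\exp(C'_s\lambda t_\infty)$, with $C'_s$ large enough that the right-hand side is at most $\frac12e^{-2\lambda t_1}$.

Start from $\delta_x$, and let $\sigma$ be the first positive multiple of $t_1$ with $Q(\theta_\sigma)\le A$. By the Markov property,
\[
\E e^{2\lambda\sigma}\le\sum_{j\ge1}e^{2\lambda jt_1}\big(\tfrac12e^{-2\lambda t_1}\big)^{j-1}=2e^{2\lambda t_1}.
\]
Let $t\le\trel\log n$. On $\{\sigma\le t\}$, condition on the history $\mathcal F_\sigma$ and split according to whether $M(\theta_t)\le M(\theta_\sigma)/2$. By~\eqref{e:mass2} and Lemma~\ref{L:sharp},
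\[
\E[Q(\theta_t)\wedge1\mid\mathcal F_\sigma]\le e^{-sn/(16A)}+4A\exp\big(C_s\lambda t_\infty-2\lambda(t-\sigma)\big).
\]
Since $e^{-z}\le z^{-2}$ and $n^{-2}\le e^{-2\lambda t}$, the first term is at most $(16A/s)^2e^{-2\lambda t}$. Also $\PP(\sigma>t)\le e^{-2\lambda t}\E e^{2\lambda\sigma}$. Altogether,
\[
\Phi(t)\le e^{-2\lambda t}\Big((16A/s)^2+2e^{2\lambda t_1}\big(1+4Ae^{C_s\lambda t_\infty}\big)\Big),
\]
and the last factor is at most $\exp(C_s\lambda t_\infty)$ for a larger $C_s$.
\end{proof}

\section{From roughness to total variation}\label{S:TV}
In this section we prove Proposition~\ref{P:TV}. Fix $t$, and write $K=K_t$ and $\Phi=\Phi(t)$. Let the particles start at $x_1,\dots,x_m$. For probability vectors $p$ and $\eta$ we write $\chi^2(p\,|\,\eta)=\sum_y(p(y)-\eta(y))^2/\eta(y)$.

With the notation of Lemma~\ref{L:reverse}, let $\gamma=Z'/M(Z')$. Then $\gamma\sim\Dir$, and $\gamma$ is independent of $K^*$. Let $\theta^x=\one+g^x$ be the column $K^*\delta_x$, rescaled to have average $1$, and put $z_x=\ip\gamma{g^x}$. The row $K(x,\cdot)$ is a probability vector proportional to $Z'_yK^*(y,x)$, so
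\begin{equation}\label{e:h}
K(x,y)=\gamma_yh_x(y),\qquad h_x(y):=\frac{\theta^x(y)}{\ip\gamma{\theta^x}}=1+\frac{g^x(y)-z_x}{1+z_x}.
\end{equation}
Define
\[
Q_x:=\frac{\|g^x\|^2}n=Q(K^*\delta_x),\qquad W_x:=\sum_y\gamma_yg^x(y)^2,\qquad D_x:=Q_x+W_x+snz_x^2 .
\]
The first two moments of $\Dir$ give $\E[W_x\mid K^*]=Q_x$ and $\E[z_x^2\mid K^*]=Q_x/(sn+1)$. By Jensen's inequality, and since $K^*$ has the law of $K$,
\begin{equation}\label{e:D}
\E[D_x\wedge1]\le\E[(3Q_x)\wedge1]\le3\Phi .
\end{equation}
Note that $z_x^2\le W_x$. So if $D_x\le1/4$, then $|z_x|\le1/2$, and~\eqref{e:h} gives
\begin{equation}\label{e:hbounds}
\chi^2(K(x,\cdot)\,|\,\gamma)=\sum_y\gamma_y(h_x(y)-1)^2\le4D_x,\qquad\|h_x-\one\|^2\le4nD_x .
\end{equation}

\subsection{The case $m\le n$}
Given $(Z,K)$, the labelled particles at time $t$ have law $\bigotimes_iK(x_i,\cdot)$. A sample from $\gamma^{\otimes m}$ has occupation numbers with unconditional law $\pi$. Let $S=\sum_iD_{x_i}$. If $S\le1/4$, then by~\eqref{e:hbounds} the relative entropy of the first product law with respect to the second is at most $4S$. By Pinsker's inequality their total variation distance is then at most $\sqrt{2S}$. In all cases it is therefore at most $2\sqrt{S\wedge1}$. Taking expectations and using~\eqref{e:D} gives $d_m(t)\le2\sqrt{3m\Phi}$.

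\subsection{The case $m>n$}
Let $a=\xi_0/m$, $h=\sum_xa_xh_x$ and $\eta=aK$, so that $\eta_y=\gamma_yh(y)$. We show that the law of $\eta$ is close to $\Dir$, and then that $\xi_t$ is close to a multinomial sample from $\eta$. Put
\[
D:=\sum_xa_xD_x,\qquad\cG:=\Big\{\max_xD_x<\frac14,\ D<\frac1{16n}\Big\}.
\]
By~\eqref{e:D}, a union bound and Markov's inequality,
\begin{equation}\label{e:G}
\PP(\cG^c)\le12n\Phi+48n\Phi=60n\Phi,\qquad\E[D\one_\cG]\le3\Phi .
\end{equation}
On $\cG$, convexity and~\eqref{e:hbounds} give $\|h-\one\|^2\le4nD\le1/4$. In particular $h\ge1/2$. A variance is at most the second moment about $1$, so on $\cG$,
\begin{equation}\label{e:chi}
\chi:=\sum_xa_x\chi^2(K(x,\cdot)\,|\,\eta)=\sum_y\frac{\gamma_y}{h(y)}\sum_xa_x(h_x(y)-h(y))^2\le8D\le\frac14 .
\end{equation}
Next, $-\log v\le-(v-1)+(v-1)^2$ for $v\ge1/2$, and $\sum_yh_x(y)=n/(1+z_x)\ge n(1-z_x)$. With the Cauchy--Schwarz inequality, this shows that on $\cG$,
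\begin{equation}\label{e:logh}
-s\sum_y\log h(y)\le sn\sum_xa_xz_x+4snD\le\sqrt{snD}+4snD .
\end{equation}
These estimates hold for any probability vector $a$.

\begin{lemma}\label{L:cont}
For every probability vector $a$, $\|\cL(aK_t)-\Dir\|_\TV\le C_s\sqrt{n\Phi(t)}$.
\end{lemma}
\begin{proof}
Condition on $K^*$. Then $\eta$ is a function of $\gamma\sim\Dir$, and we estimate its law by a change of variables. Parametrise the open simplex by $u\in\R^V/\R\one$, with $\gamma_y=e^{u_y}/\sum_ze^{u_z}$. In these coordinates $\Dir$ has density proportional to $\prod_y\gamma_y^s$, and $\cG$ is an open set. By~\eqref{e:h}, $\eta$ is the gradient at $u$ of the convex function
\[
\Psi(u)=\sum_xa_x\log\sum_ye^{u_y}\theta^x(y).
\]
On $\cG$ consider the map $T:u\mapsto(\log\eta_y)_y$, taken modulo constants. Differentiation gives
\[
\frac{\partial\log\eta_y}{\partial u_z}=(I-A)(y,z),\qquad A(y,z):=\frac1{\eta_y}\sum_xa_xK(x,y)K(x,z).
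\]
The matrix $A$ is stochastic, is self-adjoint and positive semidefinite on $L^2(\eta)$, and has trace $1+\chi$. Its eigenvalues on $\R^V/\R\one$ are therefore non-negative with sum $\chi$. So the Jacobian determinant of $T$ is at least $1-\chi>0$ on $\cG$.

The map $T$ is injective on $\cG$. Indeed, if $T(u)=T(u')$, then $\Psi$ has the same gradient at $u$ and $u'$, because both gradients are probability vectors. By convexity $\Psi$ is affine on the segment joining them. So $u'-u$ lies in the kernel of the Hessian $\operatorname{diag}(\eta)(I-A)$ at $u$, and this kernel is $\R\one$.

The Dirichlet density at $T(u)$ is $\prod_yh(y)^s$ times the density at $u$. For a Borel subset $B$ of the simplex, the change of variables formula and~\eqref{e:chi}--\eqref{e:logh} now give
\begin{align*}
\Dir(B)&\ge\E\Big[\one_{\cG\cap\{\eta\in B\}}(1-\chi)\prod_yh(y)^s\Bigm|K^*\Big]\\
&\ge\E\Big[\one_{\cG\cap\{\eta\in B\}}\big(1-8D-\sqrt{snD}-4snD\big)\Bigm|K^*\Big].
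\end{align*}
Taking expectations and using~\eqref{e:G}, we get $\PP(\eta\in B)-\Dir(B)\le C_s(n\Phi+\sqrt{n\Phi})$. This suffices, as the claim is trivial when $n\Phi>1$.
\end{proof}

The second step uses a bound with no dependence on $m$, proved in Appendix~\ref{A:perm}.

\begin{lemma}[cf.\ \cite{HNW}]\label{L:perm}
Let $X_1,\dots,X_m$ be independent with laws $p_1,\dots,p_m$ on $V$. Suppose that $\eta=\frac1m\sum_ip_i$ is strictly positive and $\chi=\frac1m\sum_i\chi^2(p_i\,|\,\eta)\le1/2$. Then
\[
\Big\|\cL\Big(\sum_i\delta_{X_i}\Big)-\Mult(m,\eta)\Big\|_\TV\le\sqrt\chi .
\]
\end{lemma}

Apply this on $\cG$, conditionally on $(Z,K)$, with $p_i=K(x_i,\cdot)$. Since $\pi$ is the image of $\Dir$ under multinomial sampling,
\[
\|\cL(\xi_t)-\pi\|_\TV\le\PP(\cG^c)+\E[\sqrt\chi\,\one_\cG]+\|\cL(\eta)-\Dir\|_\TV .
\]
We may again assume $n\Phi\le1$. By~\eqref{e:G}, \eqref{e:chi} and Lemma~\ref{L:cont}, the right-hand side is at most $C_s\sqrt{n\Phi}$. This completes the proof of Proposition~\ref{P:TV}.\qed

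\section{Proof of Proposition~\ref{P:few}}\label{S:few}
The next lemma says that particles started independently from well-spread laws remain almost independent for all time.

\begin{lemma}\label{L:indep}
Let $p_1,\dots,p_m$ be probability vectors and $\omega=\max_i\|p_i\|$. For all $t\ge0$,
\[
\Big\|\Big(\bigotimes_ip_i\Big)\bP_t-\bigotimes_i(p_iP_t)\Big\|_\TV\le C_sm^2\omega^2 .
\]
\end{lemma}
\begin{proof}
By enlarging $C_s$ we may assume $m\omega\le(1\wedge s)/8$. Let $Y=Z/s$. For $f_1,\dots,f_m\in\R^V$ define a signed measure on $V^m$ by
\[
F(f_1,\dots,f_m)(\bx):=w(\bx)\prod_if_i(x_i).
\]
The map $F$ is multilinear, and $\|F(f_1,\dots,f_m)\|_1=\E\prod_i\ip Y{|f_i|}$. By~\eqref{e:rev},
\begin{equation}\label{e:intertwine}
F(f_1,\dots,f_m)\bP_t=\E F(K_tf_1,\dots,K_tf_m).
\end{equation}
We need one moment bound. Let $f\ge0$ with $\|f\|\le2\omega$, so that $2mf(x)/s\le1/2$ for all $x$. Using $z\le e^{z-1}$, and $-\log(1-z)\le z+z^2$ on $[0,1/2]$, we obtain
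\begin{equation}\label{e:moment}
\big(\E\ip Yf^{2m}\big)^{1/(2m)}\le e^{-1}\prod_x\Big(1-\frac{2mf(x)}s\Big)^{-s/(2m)}\le\exp\Big(M(f)-1+\frac{8m\omega^2}s\Big).
\end{equation}

Now take $f_i=P_up_i$, which is a probability vector with $\|f_i\|\le\omega$, and set $\nu_u=F(f_1,\dots,f_m)$. Since $w\ge1$, H\"older's inequality and~\eqref{e:moment} give
\begin{equation}\label{e:nu}
\Big\|\nu_u-\bigotimes_i(p_iP_u)\Big\|_1=\|\nu_u\|_1-1\le e^{8m^2\omega^2/s}-1\le\frac{16m^2\omega^2}s .
\end{equation}

It remains to compare $\nu_0\bP_t$ with $\nu_t$. Let $\mathbf L$ be the generator of $\bP_t$. For $R=R_{e,U}$ put $\Delta_i=Rf_i-f_i$, so that $\partial_uf_i=\sum_er_e\E\Delta_i$. Differentiating~\eqref{e:intertwine} at $t=0$,
\[
\nu_u\mathbf L-\partial_u\nu_u=\sum_er_e\,\E\Big[F(Rf_1,\dots,Rf_m)-F(f_1,\dots,f_m)-\sum_iF(f_1,\dots,\Delta_i,\dots,f_m)\Big].
\]
Expand $Rf_l=f_l+\Delta_l$. The terms with fewer than two factors $\Delta$ cancel. Grouping the others by the first two positions at which $\Delta$ appears, the bracket equals
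\[
\sum_{i<j}F(f_1,\dots,f_{i-1},\Delta_i,f_{i+1},\dots,f_{j-1},\Delta_j,Rf_{j+1},\dots,Rf_m).
\]
We have $\|\Delta_l\|_1=|\nabla_ef_l|\le\omega$. Hence $Rf_l\ge0$ has norm at most $2\omega$ and mass at most $1+\omega$. Also $\ip Y{|\Delta_l|}$ has $L^4$ norm at most $C_s|\nabla_ef_l|$, by Minkowski's inequality. For fixed $e$ and $U$, apply H\"older's inequality with exponent $4$ in positions $i,j$ and exponent $2m$ in the other positions. By~\eqref{e:moment}, the $(i,j)$ term has $\ell^1$ norm at most
\[
C_s|\nabla_ef_i|\,|\nabla_ef_j|\exp(m\omega+8m^2\omega^2/s)\le C_s\big((\nabla_ef_i)^2+(\nabla_ef_j)^2\big).
\]
Thus $\|\nu_u\mathbf L-\partial_u\nu_u\|_1\le C_sm\sum_i\cE(P_up_i)$. Integrate the derivative of $u\mapsto\nu_u\bP_{t-u}$, and use that $\bP_{t-u}$ contracts the $\ell^1$ norm of measures. This gives
\[
\|\nu_0\bP_t-\nu_t\|_1\le C_sm\sum_i\int_0^\infty\cE(P_up_i)\,du\le C_sm\sum_i\|p_i\|^2\le C_sm^2\omega^2 .
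\]
Together with~\eqref{e:nu} at $u=0$ and $u=t$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:few}]
Start labelled particles at $x_1,\dots,x_m$. Given $K_u$, their positions at time $u$ are independent with laws $p_i=K_u(x_i,\cdot)$, and $\E\max_i\|p_i\|^2\le mq(u)$ by~\eqref{e:q}. Each $p_iP_t$ is within $d_1(t)$ of the uniform law. So, by Lemma~\ref{L:indep}, the law of the labelled particles at time $u+t$ is within $C_sm^3q(u)+m\,d_1(t)$ of the uniform law on $V^m$.

Now apply Lemma~\ref{L:indep} with all $p_i$ uniform and let $t\to\infty$. This shows that $\pi$ is within $C_sm^2/n$ of the law of the occupation numbers of a uniform element of $V^m$. The triangle inequality and the bound on $q(u)$ in Lemma~\ref{L:crude} finish the proof.
\end{proof}

\section{Lower bounds}\label{S:lower}
Throughout this section $\xi_0\sim\Mult(m,p)$ for a probability vector $p$, and $\eta_t=pK_t$. Given $K_t$, we then have $\xi_t\sim\Mult(m,\eta_t)$. By convexity, $d_m(t)\ge\|\cL(\xi_t)-\pi\|_\TV$. Our first lemma is a version of Wilson's method~\cite{Wilson}.

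\begin{lemma}\label{L:test}
Suppose that $\max_xp(x)\le2/k$. For every $f\in\R^V$ with $\ip{pP_t}f\ne\bar f$,
\[
1-d_m(t)\le\frac{C_s}k\cdot\frac{\ip{pP_t}{f^2}+\|f\|^2/n}{(\ip{pP_t}f-\bar f)^2}.
\]
\end{lemma}
\begin{proof}
By~\eqref{e:rev} for two particles, $\E[K_u(x,y)K_u(x',y)]\le(1+1/s)\E[K_u(y,x)K_u(y,x')]$. Summing against $p(x)p(x')$ gives
\[
\E\eta_u(y)^2\le(1+1/s)\,\E\big[(K_up)(y)^2\big]\le\frac{2(1+1/s)}k\,(pP_u)(y).
\]
Let $(X_u)$ be the random walk with $X_0\sim p$. Computing the quadratic variation of the martingale $P_{t-u}f(X_u)$,
\[
\int_0^t\sum_{e=\{x,y\}}\frac{r_e}2\big(pP_u(x)+pP_u(y)\big)(\nabla_eP_{t-u}f)^2\,du=\E f(X_t)^2-\E(P_tf(X_0))^2\le\ip{pP_t}{f^2}.
\]
So~\eqref{e:var} gives $\Var\ip{\eta_t}f\le C_sk^{-1}\ip{pP_t}{f^2}$. The statistic $\ip{\xi_t}f/m$ has mean $\ip{pP_t}f$. Its variance is at most $\Var\ip{\eta_t}f+m^{-1}\ip{pP_t}{f^2}\le C_sk^{-1}\ip{pP_t}{f^2}$. Taking $p$ uniform and $t\to\infty$ shows that under $\pi$ it has mean $\bar f$ and variance at most $C_sk^{-1}\|f\|^2/n$. Apply Chebyshev's inequality under both laws, at the midpoint of the two means.
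\end{proof}

This lemma works well with a delocalised eigenfunction. For a localised one, we show instead that a sizeable mass is likely to remain in a small set. We use a logarithmic functional, in the spirit of Nash's lower bound for heat kernels.

\begin{lemma}\label{L:log}
Let $g\ge0$ satisfy $\|g\|=1$ and vanish outside $B\subseteq V$. If $p=g^2$, then
\[
\E\log\frac1{\eta_t(B)}\le C_s\,\cE(g)\,t .
\]
\end{lemma}
\begin{proof}
Let $\psi(z)=\E\log(Ue^z+(1-U)e^{-z})$. We first claim that
\begin{equation}\label{e:psi}
\psi(z)-vz\ge-C_sv^2\qquad\text{for all }z\in\R\text{ and }|v|\le1 .
\end{equation}
The function $\psi$ is smooth, even and convex, with $\psi(0)=0$ and $\psi''(0)=4\E[U(1-U)]>0$. Hence $\psi(z)\ge c\min\{z^2,|z|\}$ for some $c=c(s)>0$. If $|v|\le c$, this gives $\psi(z)-vz\ge-v^2/(4c)$. If $c<|v|\le1$, the bound $\psi(z)\ge|z|+\E\log U$ gives $\psi(z)-vz\ge\E\log U\ge-c^{-2}v^2\,\E\log(1/U)$. This proves~\eqref{e:psi}.

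Run the process of Section~\ref{S:hidden} from $\theta_0=\one_B+\alpha\one_{B^c}$, where $0<\alpha<1$. It stays in $[\alpha,1]^V$. Let $H(\theta)=\sum_xp(x)\log\theta(x)$, so that $H(\theta_0)=0$. A ring of $e=\{x,y\}$ does not change $H$ if $p(x)+p(y)=0$. Otherwise put
\[
z=\frac12\log\frac{\theta(x)}{\theta(y)},\qquad v=\frac{p(x)-p(y)}{p(x)+p(y)}.
\]
The expected change in $H$ is then
\[
(p(x)+p(y))(\psi(z)-vz)\ge-C_s\frac{(g(x)^2-g(y)^2)^2}{g(x)^2+g(y)^2}\ge-2C_s(\nabla_eg)^2 .
\]
Therefore $\E H(K_t\theta_0)=\E H(\theta_t)\ge-C_s\cE(g)t$. By Jensen's inequality,
\[
H(K_t\theta_0)\le\log\ip p{K_t\theta_0}=\log\big(\eta_t(B)+\alpha\eta_t(B^c)\big).
\]
Let $\alpha\downarrow0$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:lower}]
Let $f$ satisfy $P_tf=e^{-\lambda t}f$ and $\|f\|^2=n$, and put $\ell=\frac1n\sum_x|f(x)|$. Note that $\bar f=0$. Changing the sign of $f$ if necessary, the set $\{f\ge0\}$ has at least $n/2$ elements. Let $p$ be uniform on this set. Then $\ip pf\ge\ell/2$ and $pP_t\le2/n$ pointwise, so Lemma~\ref{L:test} gives $1-d_m(t)\le C_se^{2\lambda t}/(k\ell^2)$. Hence
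\begin{equation}\label{e:wilson}
\tbb(\eps)\ge\frac12\trel\log\frac{(1-\eps)k\ell^2}{C_s}.
\end{equation}

(i) The spectral decomposition gives $f(x)^2e^{-\lambda t_\infty}\le nP_{t_\infty}(x,x)-1\le1$ for all $x$. As $\ell\max_x|f(x)|\ge1$, we get $\ell^2\ge e^{-\lambda t_\infty}$. Insert this in~\eqref{e:wilson} and use $\trel\le t_\infty$.

(ii) If $\ell\ge k^{-1/4}$, the claim follows from~\eqref{e:wilson} for large $k$. Suppose that $\ell<k^{-1/4}$. We truncate $f$ as in the spectral profile method~\cite{GMT}. Let $g_0=(|f|-1/(4\ell))_+$, and let $B$ be its support. Then
\[
\frac{|B|}n\le4\ell^2\le4k^{-1/2},\qquad\|g_0\|^2\ge\sum_x\Big(f(x)^2-\frac{|f(x)|}{2\ell}\Big)=\frac n2,\qquad\cE(g_0)\le\cE(f)=\lambda n .
\]
So $g=g_0/\|g_0\|$ has $\cE(g)\le2\lambda$. Take $p=g^2$ and $t=c_s\trel\log k$. If $c_s$ is small enough, Lemma~\ref{L:log} and Markov's inequality give $\PP(\eta_t(B)<k^{-1/4})\le1/8$.

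Consider the set $\mathcal A=\{\xi:\xi(B)\ge\frac12mk^{-1/4}\}$. On $\{\eta_t(B)\ge k^{-1/4}\}$, Chebyshev's inequality for the binomial law gives $\PP(\xi_t\notin\mathcal A\mid K_t)\le4k^{1/4}/m\le4k^{-3/4}$. Under $\pi$, the mean of $\xi(B)$ is $m|B|/n$, so $\pi(\mathcal A)\le8k^{-1/4}$. Thus $d_m(t)\ge7/8-12k^{-1/4}$, which exceeds $1/4$ for large $k$.

(iii) Let $t=\tbb(1/4)$ and $u=\trel\log k$. Choose $x\in V$ and $B\subseteq V$ with $d_1(u+t)=P_{u+t}(x,B)-|B|/n$. The vector $p=P_u(x,\cdot)$ satisfies $p\le1/n+e^{-\lambda u}\le2/k$. Lemma~\ref{L:test}, applied to $\one_B$, gives $3/4\le C_s/(k\,d_1(u+t)^2)$. Hence $2d_1(u+t)\le C_sk^{-1/2}$, which is at most $k^{-1/3}$ for large $k$.
\end{proof}

\begin{remark}\label{R:KMP}
The continuous-mass KMP model is the process $\eta_t=\eta_0K_t$ on the simplex, with equilibrium law $\Dir$. Lemma~\ref{L:cont} is Proposition~\ref{P:TV} for this process, with $k=n$. All lower bounds above use a configuration $\xi_t$ which is a multinomial sample from $\eta_t$. Sampling cannot increase total variation distance, so these bounds, taken with $m=n$, apply to $\eta_t$. Sampling one particle shows likewise that the worst-case distance is at least $d_1(t)$. Proposition~\ref{P:few} is not needed when $k=n$. The proofs in Section~\ref{S:road} therefore give Theorems~\ref{T:order} and~\ref{T:sharp} for the KMP model.
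\end{remark}

\appendix
\section{Proof of Lemma~\ref{L:perm}}\label{A:perm}
We follow the approach of Han and Niles-Weed~\cite{HNW}, which expresses a $\chi^2$ divergence as a permanent.

\begin{proof}
Let $\mu$ be the law of $(X_{\sigma(1)},\dots,X_{\sigma(m)})$ for an independent uniform permutation $\sigma$. It suffices to bound $\|\mu-\eta^{\otimes m}\|_\TV$. Let $\Sigma_{ij}=\sum_yp_i(y)p_j(y)/\eta(y)$. Expanding the square of the density of $\mu$ gives
\[
1+\chi^2(\mu\,|\,\eta^{\otimes m})=\frac1{m!}\sum_\sigma\prod_i\Sigma_{i\sigma(i)}=\frac{\operatorname{per}\Sigma}{m!}.
\]
The matrix $\Sigma/m$ is positive semidefinite, has row sums $1$, and has trace $1+\chi$. So its eigenvalues are $\alpha_1=1$ and non-negative numbers $\alpha_2,\dots,\alpha_m$ with sum $\chi$.

Let $\zeta$ be a circular complex Gaussian vector with covariance $\Sigma$. Then $\frac1m\sum_i|\zeta_i|^2$ has the law of $\sum_j\alpha_jE_j$, where the $E_j$ are independent standard exponential variables. By Wick's formula and the arithmetic--geometric mean inequality,
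\[
\operatorname{per}\Sigma=\E\prod_i|\zeta_i|^2\le\E\Big(\sum_j\alpha_jE_j\Big)^m=m!\sum_{l_1+\dots+l_m=m}\prod_j\alpha_j^{l_j}\le m!\prod_{j\ge2}\frac1{1-\alpha_j}\le\frac{m!}{1-\chi}.
\]
Hence $\|\mu-\eta^{\otimes m}\|_\TV\le\frac12\sqrt{\chi/(1-\chi)}\le\sqrt\chi$.
\end{proof}

\end{document}
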